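\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbf R}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Vc}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fastest-mixing birth-and-death chains without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a positive distribution on the path $\{0,\ldots,n\}$, and consider the birth-and-death chains that start at $0$ and have stationary distribution $\pi$. Fill and Kahn found the chain that is closest to $\pi$ at every time when $\pi$ is uniform. For log-concave $\pi$ they found a chain that is best among the stochastically monotone ones.

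We prove that, for every log-concave $\pi$, their chain is best among \emph{all} birth-and-death chains, at every time and in every convex divergence. We also prove the converse: if $\pi$ is not log-concave, no chain has this property. The main tool is a comparison inequality in which a parity condition on the test functions replaces monotonicity of the kernels.

The same chain is best from the worst initial state in separation, $L^2$ and $L^\infty$, and in every convex divergence if $\pi$ is also symmetric, nondecreasing or nonincreasing. For worst-case total variation we give a log-concave $\pi$ that admits no best chain.
\end{abstract}

\maketitle

\section{Introduction and summary}

Given a graph and a distribution $\pi$ on its vertices, which reversible Markov chain moving along the edges approaches $\pi$ most quickly? Boyd, Diaconis and Xiao \cite{BDX} treated this as the problem of minimizing the second-largest eigenvalue modulus (SLEM). On the path $\Xc=\{0,\ldots,n\}$ with uniform $\pi$, the minimum is attained by the chain that crosses each edge with probability $1/2$ \cite{BDSX}. The SLEM problem for nonuniform $\pi$ on a path is studied by Jafarizadeh \cite[Section~6.1]{Jaf}.

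The SLEM describes only the eventual rate of convergence. Prompted by a question of Diaconis, Fill and Kahn \cite{FK} looked for a chain that is closest to $\pi$ at \emph{every} time. Their candidate is the tridiagonal matrix $K_\pi$ with unit row sums and
\begin{equation}\label{Kpi}
K_\pi(i,i+1)=\frac{\pi_{i+1}}{\pi_i+\pi_{i+1}},\qquad
K_\pi(i+1,i)=\frac{\pi_i}{\pi_i+\pi_{i+1}}\qquad(0\le i<n).
\end{equation}
For $0<i<n$ the entry $K_\pi(i,i)$ has the sign of $\pi_i^2-\pi_{i-1}\pi_{i+1}$, so $K_\pi$ is a Markov kernel exactly when $\pi$ is log-concave. Write $\Bc$ for the class of all birth-and-death kernels on $\Xc$, with arbitrary holding, that have the given probability mass function (p.m.f.) $\pi>0$ as a stationary distribution. Fill and Kahn proved two theorems.
\begin{itemize}
\item If $\pi$ is \emph{uniform}, then $K^t(0,\cdot)$ majorizes $K_\pi^t(0,\cdot)$ for every $K\in\Bc$ and every $t$ \cite[Theorem~4.3]{FK}.
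\item If $\pi$ is log-concave, then from state $0$ the kernel $K_\pi$ minimizes total variation distance, separation and $L^2$-distance at every time among the \emph{stochastically monotone} members of $\Bc$ \cite[Section~5.1]{FK}.
\end{itemize}
As far as we know, these have remained the strongest finite-time results. We remove uniformity from the first and monotonicity from the second, and we show that log-concavity cannot be weakened.

For a p.m.f.\ $\mu$ and a convex function $\phi:\RR\to\RR$, put
\[
D_\phi(\mu):=\sum_i\pi_i\,\phi(\mu_i/\pi_i).
\]
Say that $\mu$ \emph{$\pi$-majorizes} $\nu$ if $D_\phi(\mu)\ge D_\phi(\nu)$ for every such $\phi$. For uniform $\pi$ this is ordinary majorization \cite{MO}. In general it implies that $\mu$ is at least as far from $\pi$ as $\nu$ is in each of the distances considered in \cite{FK}; see Remark~\ref{Rdist}. Call $K\in\Bc$ \emph{fastest from $x$} if $L^t(x,\cdot)$ $\pi$-majorizes $K^t(x,\cdot)$ for every $L\in\Bc$ and every $t\ge0$. Our main result (Theorems~\ref{Tmain} and~\ref{Tconverse}) is the following.

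\begin{quote}
\emph{A kernel that is fastest from $0$ exists if and only if $\pi$ is log-concave. In that case it is unique and equals $K_\pi$.}
\end{quote}

Nonmonotone chains are natural competitors here. If $\pi$ is strictly log-concave, then $K_\pi$ holds with positive probability at every state, so all its birth and death probabilities can be raised at once. This improves the chain in Peskun's ordering \cite{Pes}. By our theorem it nevertheless makes the $L^2$-distance from state $0$ strictly larger at every time $t\ge1$.

In Section~\ref{SCI} we prove the comparison inequality on which the rest depends. The notion is due to Fill and Kahn, who establish such inequalities for one or two steps and then propagate them using monotonicity. For nonuniform $\pi$ their two-step inequality is false (Remark~\ref{Rparity}). We work directly with $t$ steps, expand in walks on the edges of the path, and bound the contribution of each walk separately.

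In Section~\ref{Sfast} we deduce that $K_\pi$ is fastest for log-concave $\pi$. The argument also gives a lower bound valid for every $\pi$. In Section~\ref{Sconverse} we prove the converse.

In Section~\ref{Sworst} we measure distance from the worst initial state, which was done for uniform $\pi$ in \cite[Remark~4.10]{FK}. For every log-concave $\pi$, the kernel $K_\pi$ remains optimal at every time in separation, $L^2$ and $L^\infty$. If $\pi$ is also symmetric, nondecreasing or nonincreasing, it remains optimal for every $D_\phi$. Without some such hypothesis the statement for total variation is false.

\section{A comparison inequality without monotonicity}\label{SCI}

In this section $\pi$ is any positive p.m.f.\ on $\Xc$, with $n\ge1$, and $\ip fg:=\sum_i\pi_if(i)g(i)$. For $0\le i<n$, \emph{edge $i$} is the pair $\{i,i+1\}$, and $\nabla f(i):=f(i)-f(i+1)$.

Nonnegative edge weights $w_0,\ldots,w_{n-1}$ determine a self-adjoint tridiagonal matrix $K$ with unit row sums through
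\[
p_i:=K(i,i+1)=w_i/\pi_i,\qquad q_{i+1}:=K(i+1,i)=w_i/\pi_{i+1}.
\]
With $w_{-1}=w_n=0$, the class $\Bc$ corresponds to the constraints
\begin{equation}\label{constraint}
w_{i-1}+w_i\le\pi_i\qquad(0\le i\le n).
\end{equation}
The matrix $K_\pi$, whether or not it is a Markov kernel, has weights
\[
c_i:=\bigl(\pi_i^{-1}+\pi_{i+1}^{-1}\bigr)^{-1}.
\]
We set $\alpha_i:=w_i/c_i=p_i+q_{i+1}$. Thus $K_\pi$ is the case $\alpha_i\equiv1$. A kernel $K\in\Bc$ is stochastically monotone exactly when all $\alpha_i\le1$, which we do not assume.

For an integer $a$, let $\Vc_a$ be the space of functions $f$ such that $\nabla f(i)=0$ unless $i\equiv a\pmod 2$. Let $\Mc_a$ be the set of nonincreasing functions in $\Vc_a$. These depend only on the parity of $a$, and all congruences below are modulo $2$. For example, the indicator $\one_{[0,j]}$ belongs to $\Mc_j$.

\begin{theorem}[Comparison inequality]\label{TCI}
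Let $K\in\Bc$ and $t\ge0$. If $f\in\Mc_a$ and $g\in\Mc_{a+t}$, then
\[
\ip{K_\pi^tf}{g}\le\ip{K^tf}{g}.
\]
\end{theorem}

The proof uses two lemmas. We begin with the formula
\[
(Kf)(i)=f(i)-p_i\nabla f(i)+q_i\nabla f(i-1),
\]
in which terms referring to nonexistent edges are omitted. It gives two standard identities:
\begin{align}
\ip{f-Kf}{g}&=\sum_i c_i\alpha_i\,\nabla f(i)\,\nabla g(i),\label{dirichlet}\\
\nabla Kf&=M\nabla f,\qquad M:=(I-\Lambda)+A\Lambda.\label{grad}
\end{align}
Here $\Lambda:=\operatorname{diag}(\alpha_0,\ldots,\alpha_{n-1})$, and $A$ is the matrix indexed by edges whose only nonzero entries are
\[
A(i,i-1)=c_{i-1}/\pi_i,\qquad A(i,i+1)=c_{i+1}/\pi_{i+1}.
\]
(See \cite{CJ} for intertwinings of the type \eqref{grad}.) The matrix $A$ depends only on $\pi$.

A \emph{walk of length $m$} is a sequence $\gamma=(\gamma_0,\ldots,\gamma_m)$ of edges with $|\gamma_l-\gamma_{l-1}|=1$ for $1\le l\le m$. We write $|\gamma|=m$ and
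\[
\omega(\gamma):=c_{\gamma_0}\prod_{l=1}^mA(\gamma_{l-1},\gamma_l)>0.
\]
Let $h_s$ be the complete homogeneous symmetric polynomial of degree $s$, that is, the sum of all monomials of degree $s$, with $h_0=1$. Define
\[
Q_r(z_0,\ldots,z_m):=z_0\cdots z_m\sum_{s=0}^r h_s(1-z_0,\ldots,1-z_m).
\]
Note that $Q_r(1,\ldots,1)=1$ for every $r\ge0$.

\begin{lemma}\label{Lexp}
For any nonnegative weights and any functions $f$ and $g$,
\begin{equation}\label{expansion}
\ip{f-K^tf}{g}=\sum_{m=0}^{t-1}\ \sum_{|\gamma|=m}
\nabla g(\gamma_0)\,\omega(\gamma)\,\nabla f(\gamma_m)\;
Q_{t-1-m}(\alpha_{\gamma_0},\ldots,\alpha_{\gamma_m}).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{dirichlet} to $K^sf$, use \eqref{grad}, and sum over $s<t$. This gives
\[
\ip{f-K^tf}{g}=\sum_{s=0}^{t-1}\sum_i c_i\,\nabla g(i)\,(\Lambda M^s\nabla f)(i).
\]
Multiply out $M^s$ and sort the terms by the number $m$ of factors $A\Lambda$:
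\[
\Lambda M^s=\sum_{m=0}^s\ \sum_{e_0+\cdots+e_m=s-m}
\Lambda(I-\Lambda)^{e_0}\,A\Lambda(I-\Lambda)^{e_1}\cdots A\Lambda(I-\Lambda)^{e_m},
\]
where the $e_l$ are nonnegative integers. Since $\Lambda$ is diagonal, the $(i,j)$ entry of the inner sum equals
\[
\sum_{\substack{|\gamma|=m\\ \gamma_0=i,\ \gamma_m=j}}\ \prod_{l=1}^mA(\gamma_{l-1},\gamma_l)\ \prod_{l=0}^m\alpha_{\gamma_l}\;
h_{s-m}(1-\alpha_{\gamma_0},\ldots,1-\alpha_{\gamma_m}).
\]
Summing over $s=m,\ldots,t-1$ yields \eqref{expansion}.
\end{proof}

If all the $z_l$ lie in $(0,1]$, then $Q_r$ is the probability that a sum of independent geometric random variables is at most $r$, and so $Q_r\le1$. For odd $r$ this bound survives when some $z_l$ exceed $1$. To show this we borrow the representation of $h_s$ by moments of exponential variables. It is well known as a route to Hunter's theorem \cite{Hun} that $h_s\ge0$ for even $s$; see the survey \cite{BCG}.

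\begin{lemma}\label{LQ}
If $r$ is odd and $z_0,\ldots,z_m\ge0$, then $Q_r(z_0,\ldots,z_m)\le1$. Equality holds only if every $z_l$ equals $1$.
\end{lemma}

\begin{proof}
If some $z_l=0$, then $Q_r=0$. Otherwise let $\xi_0,\ldots,\xi_m$ be independent exponential random variables with mean $1$, and put $Y:=\sum_l(1-z_l)\xi_l$. Since $\EE\,\xi_l^e=e!$, the multinomial theorem gives
\[
\EE\,Y^s/s!=h_s(1-z_0,\ldots,1-z_m).
\]
Since $1-z_l<1$, we also have $\EE\exp(Y)=(z_0\cdots z_m)^{-1}$. For odd $r$, Taylor's theorem shows that $\sum_{s=0}^ry^s/s!\le\exp(y)$ for every real $y$, with equality only at $y=0$. Substitute $Y$ and take expectations. Equality forces $Y=0$ almost surely, and hence $z_l=1$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TCI}]
Subtracting \eqref{expansion} for $K$ from \eqref{expansion} for $K_\pi$, we get
\begin{equation}\label{deficit}
\ip{K^tf-K_\pi^tf}{g}=\sum_{m=0}^{t-1}\ \sum_{|\gamma|=m}
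\nabla g(\gamma_0)\,\omega(\gamma)\,\nabla f(\gamma_m)
\bigl[1-Q_{t-1-m}(\alpha_{\gamma_0},\ldots,\alpha_{\gamma_m})\bigr].
\end{equation}
Both gradients are nonnegative. A term vanishes unless $\gamma_0\equiv a+t$ and $\gamma_m\equiv a$. In that case $m\equiv t$, so $t-1-m$ is odd, and the bracket is nonnegative by Lemma~\ref{LQ}.
\end{proof}

\begin{remark}\label{Rparity}
The treatment of uniform $\pi$ in \cite[Section~4.2]{FK} rests on two facts: $K^2$ is monotone for every $K\in\Bc$, and $\ip{K_\pi^2f}{g}\le\ip{K^2f}{g}$ for \emph{all} nonincreasing $f$ and $g$. The first fails for $\pi=\frac14(1,2,1)$ and $p_0=q_2=1$.

When $n\ge2$, the second fails for every nonuniform log-concave $\pi$. Indeed, \eqref{expansion} gives
\[
\ip{K^2\one_{[0,i]}}{\one_{[0,i+1]}}=\pi([0,i])-w_iw_{i+1}/\pi_{i+1}\qquad(0\le i\le n-2).
\]
Because $c_i<\pi_i$ and $c_{i+1}<\pi_{i+2}$, the pair $(c_i,c_{i+1})$ can maximize $w_iw_{i+1}$ under \eqref{constraint} only if $c_i=c_{i+1}=\pi_{i+1}/2$. This means that $\pi_i=\pi_{i+1}=\pi_{i+2}$. So the parity condition in Theorem~\ref{TCI} cannot be dropped, even at even times.
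\end{remark}

\section{Fastest mixing for log-concave distributions}\label{Sfast}

The main result of this section contains \cite[Theorem~4.3]{FK} as the case of uniform $\pi$ and initial state $0$.

\begin{theorem}\label{Tmain}
Let $\pi$ be log-concave, and let $K\in\Bc$.

\textup{(a)} For every $t\ge0$, the p.m.f.\ $K^t(0,\cdot)$ $\pi$-majorizes $K_\pi^t(0,\cdot)$. More generally, $\mu K^t$ $\pi$-majorizes $\mu K_\pi^t$ for every p.m.f.\ $\mu$ with $\mu/\pi\in\Mc_0\cup\Mc_1$, such as $\pi$ conditioned on an interval $[0,j]$.

\textup{(b)} If $\phi$ is strictly convex, then $D_\phi(K^t(0,\cdot))=D_\phi(K_\pi^t(0,\cdot))$ if and only if $w_i=c_i$ for every edge $i<t$.

In particular, $K_\pi$ is the unique kernel that is fastest from $0$.
\end{theorem}

By reversibility, $\mu K^t$ has density $K^t(\mu/\pi)$ with respect to $\pi$. The point mass at $x$ has density
\[
f_x:=\one_{\{x\}}/\pi_x,
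\]
and $f_0\in\Mc_0$. So Theorem~\ref{Tmain} is the log-concave case of the next proposition.

\begin{proposition}\label{Plower}
Let $\pi$ be any positive p.m.f., let $K\in\Bc$ and $f\in\Mc_a$, and let $\phi:\RR\to\RR$ be convex. Then for every $t\ge0$,
\begin{equation}\label{lower}
\ip{\phi(K_\pi^tf)}{1}\le\ip{\phi(K^tf)}{1}.
\end{equation}
If $f=f_0$ and $\phi$ is strictly convex, equality holds if and only if $\alpha_i=1$ for every edge $i<t$.
\end{proposition}

\begin{proof}
Put $u:=K_\pi^tf$ and $v:=K^tf$. By \eqref{grad} we have $\nabla u=A^t\nabla f$. The matrix $A$ is nonnegative and links only edges of opposite parity, so $u\in\Mc_{a+t}$. The right derivative $\phi'$ is nondecreasing, and therefore $g:=\phi'(u)$ also belongs to $\Mc_{a+t}$. Convexity and Theorem~\ref{TCI} now give
\[
\ip{\phi(v)-\phi(u)}{1}\ge\ip{v-u}{g}\ge0.
\]

Let $f=f_0$. The function $K^tf_0$ depends only on the weights of the edges $i<t$, so the stated condition is sufficient for equality. Conversely, equality for a strictly convex $\phi$ forces $v=u$. Then
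\[
\ip{K^{2t}f_0}{f_0}=\ip vv=\ip uu=\ip{K_\pi^{2t}f_0}{f_0}.
\]
So every term of \eqref{deficit} vanishes at time $2t$ with $f=g=f_0$. For an edge $i<t$, the walk $(0,1,\ldots,i,\ldots,1,0)$ has length $2i<2t$, and its bracket has a positive coefficient. Lemma~\ref{LQ} gives $\alpha_i=1$.
\end{proof}

\begin{remark}[Distances]\label{Rdist}
Suppose that $\mu$ $\pi$-majorizes $\nu$. Taking $\phi(z)=|z-1|^p$ compares their $L^p(\pi)$-distances from $\pi$ for $1\le p<\infty$, including total variation. The functions $(z-b)_+$ and $(b-z)_+$ show that
\[
\min_i\frac{\mu_i}{\pi_i}\le\min_i\frac{\nu_i}{\pi_i}\le\max_i\frac{\nu_i}{\pi_i}\le\max_i\frac{\mu_i}{\pi_i}.
\]
This compares separation, $1-\min_i\mu_i/\pi_i$, and $L^\infty$-distance, $\max_i|\mu_i/\pi_i-1|$. Hellinger distance and both Kullback--Leibler divergences are covered too, because on $[0,\infty)$ the functions defining them are increasing limits of finite convex functions on $\RR$.
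\end{remark}

\begin{example}\label{Eex}
If $\pi_i\propto\rho^i$, the fastest chain from $0$ is the biased random walk that steps up with probability $\rho/(1+\rho)$ and down otherwise, holding when a step would leave $\Xc$. If $\pi$ is binomial$(n,1/2)$, it is the Ehrenfest chain with $p_i=(n-i)/(n+1)$, $q_i=i/(n+1)$ and holding probability $1/(n+1)$.
\end{example}

\begin{remark}[The lower bound for arbitrary $\pi$]\label{Rscan}
Partition $\Xc$ into \emph{$a$-cells}: these are the edges $\{i,i+1\}$ with $i\equiv a$, together with any leftover endpoints as singletons. Let $P_a$ be the kernel that resamples the state from $\pi$ conditioned on its $a$-cell. Then $P_a$ is the orthogonal projection onto $\Vc_{a+1}$, and comparison with \eqref{Kpi} gives
\begin{equation}\label{proj}
K_\pi=P_0+P_1-I.
\end{equation}
Hence $K_\pi f=P_af$ for $f\in\Vc_a$, and $K_\pi^tf_0=P_{t-1}\cdots P_1P_0f_0$. So for \emph{every} $\pi$, Proposition~\ref{Plower} says that the time-inhomogeneous chain that uses $P_0$ and $P_1$ alternately mixes from $0$ at least as fast as each member of $\Bc$. When $\pi$ is log-concave, the single kernel $K_\pi$ reproduces the marginal laws of this chain.
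\end{remark}

\section{No fastest chain without log-concavity}\label{Sconverse}

When $\pi$ is not log-concave, no kernel attains \eqref{lower} at all times. A kernel might still be better than all the other members of $\Bc$. The next theorem rules this out.

\begin{theorem}\label{Tconverse}
If $\pi$ is not log-concave, then no $K\in\Bc$ is fastest from $0$.
\end{theorem}

We use the following necessary condition.

\begin{lemma}\label{Lgap}
Let $K$ be fastest from $x$, let $u:=K^tf_x$, and let $i$ be an edge such that
\[
\min_{j\le i}u(j)>\max_{j>i}u(j).
\]
Then $L^t(x,[i+1,n])\le K^t(x,[i+1,n])$ for every $L\in\Bc$ such that $L^t(x,\cdot)$ is sufficiently close to $K^t(x,\cdot)$.
\end{lemma}

\begin{proof}
Choose $b$ strictly between the minimum and the maximum, and take $\phi(z)=(z-b)_+$. For every p.m.f.\ $\mu$ close enough to $K^t(x,\cdot)$ we have $D_\phi(\mu)=\mu([0,i])-b\,\pi([0,i])$. Now use $D_\phi(L^t(x,\cdot))\ge D_\phi(K^t(x,\cdot))$.
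\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tconverse}]
Let $k\in\{1,\ldots,n-1\}$ be the least index with $\pi_k^2<\pi_{k-1}\pi_{k+1}$. Suppose that $K$ is fastest from $0$, and put $u_t:=K^tf_0$. All weights of $K$ are positive. Otherwise its separation would equal $1$ at all times, whereas that of an ergodic member of $\Bc$ tends to $0$. We examine the times $k$, $k+1$ and $k+2$ in turn.

\smallskip
\emph{Time $k$.} The weights $(c_0,\ldots,c_{k-1},0,\ldots,0)$ satisfy \eqref{constraint}, and they give equality in \eqref{lower} for $f=f_0$ and $t=k$. So $K$ also gives equality, and $w_i=c_i$ for $i<k$ by Proposition~\ref{Plower}. Since $c_{k-1}+c_k>\pi_k$, the constraint at $k$ forces $w_k<c_k$. Thus
\[
\alpha_0=\cdots=\alpha_{k-1}=1,\qquad 0<\alpha_k<1.
\]

By \eqref{grad}, $\pi_0\nabla u_t(i)=M^t(i,0)$. The tridiagonal matrix $M$ has positive entries next to the diagonal, $M(i,i)=0$ for $i<k$, and $M(k,k)>0$. Expand $M^t(i,0)$ as a sum over paths of $t$ steps from edge $0$ to edge $i$, with pauses allowed. A path can contribute negatively only if it pauses at an edge beyond $k$. This is impossible for $t\le k+1$, and for $t=k+2$ it is possible only when $i=k+1$. The path that goes straight to $k$ and pauses there contributes positively, and so does its extension by one step to $k-1$. Consequently
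\begin{align}
&u_{k+1}\text{ is nonincreasing, and }u_{k+1}(k)>u_{k+1}(k+1);\label{shape1}\\
&u_{k+2}\text{ is nonincreasing on }[0,k+1]\text{, and }u_{k+2}(k-1)>u_{k+2}(k).\label{shape2}
\end{align}

\smallskip
\emph{Time $k+1$.} The law at this time depends only on $w_0,\ldots,w_k$, so we may compare $K$ with kernels whose later weights are zero. For these kernels the constraint at $k+1$ reads $w_k\le\pi_{k+1}$, and it is slack because $w_k<c_k<\pi_{k+1}$. Also $K^{k+1}(0,[k+1,n])=p_0\cdots p_k$. By \eqref{shape1} and Lemma~\ref{Lgap}, the vector $(w_0,\ldots,w_k)$ is therefore a local maximizer of $\sum_{j\le k}\log w_j$ subject to the constraints \eqref{constraint} at the states $0,\ldots,k$.

The constraint at $k$ must then be tight, since otherwise $w_k$ could be increased. So $w_k=\pi_k-c_{k-1}$, that is,
\[
\frac1{w_k}=\frac1{\pi_k}+\frac{\pi_{k-1}}{\pi_k^2}.
\]
Let $m<k$ be any state at which the constraint is slack; $m=0$ is one. For small $\varepsilon$ of either sign we may add $(-1)^{j-m}\varepsilon$ to $w_j$ for $m\le j\le k$. Since $1/w_j=1/\pi_j+1/\pi_{j+1}$ for $j<k$, the first-order condition telescopes:
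\[
0=\sum_{j=m}^k\frac{(-1)^{j-m}}{w_j}=\frac1{\pi_m}+(-1)^{k-m}\frac{\pi_{k-1}}{\pi_k^2}.
\]
Hence
\begin{equation}\label{slack}
k-m\text{ is odd}\qquad\text{and}\qquad\pi_k^2=\pi_m\pi_{k-1}.
\end{equation}
In particular $k$ is odd, and $\pi_m=\pi_0$ for every such $m$.

Now take the largest such $m$. For $m<j<k$ the constraint at $j$ is tight, which means that $\pi_j^2=\pi_{j-1}\pi_{j+1}$. Thus $\pi_j=\pi_m\rho^{j-m}$ on $[m,k]$ for some $\rho>0$. By \eqref{slack} we have $\rho^{k-m+1}=1$, so $\rho=1$. The ratios $\pi_{j+1}/\pi_j$ for $j<k$ are nonincreasing and the last one is $1$, so $\pi$ is nondecreasing on $[0,k]$. But $\pi_k=\pi_m=\pi_0$. We conclude that
\begin{equation}\label{flat}
k\text{ is odd},\qquad \pi_0=\cdots=\pi_k<\pi_{k+1},\qquad w_0=\cdots=w_k=\pi_0/2.
\end{equation}

\smallskip
\emph{Time $k+2$.} We first check the hypothesis of Lemma~\ref{Lgap} at the edge $k-1$. The function $u_{k+2}$ vanishes beyond the state $k+2$. By \eqref{shape2}, it therefore suffices to show that $u_{k+2}(k-1)>u_{k+2}(k+2)$ when $k+2\le n$. We have $\pi_0u_t(j)=K^t(j,0)$. By \eqref{flat}, $q_1=\cdots=q_k=1/2>q_{k+1}$ and $K^3(0,0)\ge3/8$. Hence
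\[
K^{k+2}(k+2,0)=q_{k+2}\,q_{k+1}\,2^{-k}<2^{-k-1}<\tfrac38\,2^{-(k-1)}\le K^{k+2}(k-1,0),
\]
as required.

Define $L_\varepsilon$ by multiplying $w_j$ by $1+(-1)^j\varepsilon$ for $0\le j\le k$ and keeping the other weights. By \eqref{flat}, the sums $w_{j-1}+w_j$ are unchanged for $1\le j\le k$, and $w_k$ decreases when $\varepsilon>0$. So $L_\varepsilon\in\Bc$ for small $\varepsilon>0$.

The probability $L_\varepsilon^{k+2}(0,[k,n])$ is given by \eqref{expansion} for $L_\varepsilon$, with $f=f_0$, $g=\one_{[0,k-1]}$ and $t=k+2$. Only walks from edge $k-1$ to edge $0$ contribute, and they have length $k-1$ or $k+1$. Each stays among the edges $0,\ldots,k$, and each makes one more visit to even edges than to odd edges. For the single walk of length $k-1$, the factor $Q_2$ equals
\[
\bigl(1+\varepsilon+O(\varepsilon^2)\bigr)\bigl(1-\varepsilon+O(\varepsilon^2)\bigr)=1+O(\varepsilon^2).
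\]
For a walk of length $k+1$, the factor $Q_0$ is the product of the $\alpha$'s along the walk. So its positive contribution is multiplied by $1+\varepsilon+O(\varepsilon^2)$. There is at least one such walk, namely the one that steps from $k-1$ to $k$ and then descends to $0$. Therefore $L_\varepsilon^{k+2}(0,[k,n])>K^{k+2}(0,[k,n])$ for small $\varepsilon>0$. This contradicts Lemma~\ref{Lgap}.
\end{proof}

\begin{remark}[Interior initial states]
It matters that the chain starts at an endpoint. Let $\pi$ be uniform, let $n\ge3$, and suppose that $K$ is fastest from state $1$. Time $1$ forces $p_0=p_1=1/3$, and $p_2>0$ as in the proof above. The law at time $2$ is then $\frac13(1,1,1-p_2,p_2,0,\ldots)$ with $p_2\le2/3$, so Lemma~\ref{Lgap} applies at edge $1$. But $K^2(1,[2,n])=p_1(2-2p_1-p_0)$ increases when $p_0$ is lowered. So no kernel is fastest from state $1$.
\end{remark}

\section{Fastest mixing from the worst initial state}\label{Sworst}

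Mixing times are usually defined by maximizing over the initial state. Given a measure $d$ of discrepancy from $\pi$, call $K\in\Bc$ \emph{minimax for $d$} if
\[
\max_x d\bigl(K^t(x,\cdot)\bigr)\le\max_x d\bigl(L^t(x,\cdot)\bigr)
\qquad\text{for every }L\in\Bc\text{ and every }t\ge0.
\]

\begin{theorem}\label{Tworst}
Let $\pi$ be log-concave.

\textup{(a)} The kernel $K_\pi$ is minimax for separation, $L^2$-distance and $L^\infty$-distance.

\textup{(b)} Suppose also that $\pi$ is nondecreasing, nonincreasing, or symmetric \textup{(}$\pi_i=\pi_{n-i}$ for all $i$\textup{)}. Then $K_\pi$ is minimax for every $D_\phi$, and in particular for total variation.

\textup{(c)} For the log-concave p.m.f.\ $\pi=\frac1{22}(4,6,9,3)$, no kernel is minimax for total variation.
\end{theorem}

Part (b) covers both chains of Example~\ref{Eex}. By Theorem~\ref{Tmain} and its mirror image, $K_\pi$ is fastest both from $0$ and from $n$. To prove (a) and (b), it therefore suffices to show that the worst initial state \emph{for $K_\pi$} can be taken to be an endpoint.

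\subsection{Moving the initial state}

Put $\kappa_t(x,y):=K_\pi^t(x,y)/\pi_y$. This is symmetric in $x$ and $y$, and $\kappa_t(x,\cdot)=K_\pi^tf_x$. Let $\theta_i:=\pi_i/\pi_{i+1}$, which is nondecreasing in $i$ by log-concavity. With $P_a$ as in Remark~\ref{Rscan} and $\theta>0$, define
\[
R_a(\theta):=(1+\theta)P_a-\theta I.
\]
This matrix is self-adjoint with eigenvalues in $\{1,-\theta\}$. It has unit row sums and nonnegative off-diagonal entries. Its diagonal entry at a singleton cell is $1$, and its diagonal entries on an $a$-cell $\{j,j+1\}$ are
\[
\frac{\theta_j-\theta}{1+\theta_j}\qquad\text{and}\qquad\frac{1-\theta\theta_j}{1+\theta_j}.
\]
So rows $j$ and $j+1$ are probability vectors provided that
\begin{equation}\label{stoch}
\theta\le\min\{\theta_j,1/\theta_j\}.
\end{equation}

\begin{lemma}\label{Lshift}
For every $t\ge0$,
\begin{align}
\kappa_t(x,\cdot)&=R_{x-1+t}(\theta_{x-1})\,\kappa_t(x-1,\cdot)&&(1\le x\le n),\label{left}\\
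\kappa_t(x,\cdot)&=R_{x+t}(1/\theta_x)\,\kappa_t(x+1,\cdot)&&(0\le x<n).\label{right}
\end{align}
\end{lemma}

\begin{proof}
We have $\pi_{x-1}f_{x-1}+\pi_xf_x=(\pi_{x-1}+\pi_x)P_{x-1}f_{x-1}$, since both sides equal $\one_{\{x-1,x\}}$. This is \eqref{left} for $t=0$, and \eqref{right} for $t=0$ is obtained in the same way. By \eqref{proj},
\[
K_\pi P_a=P_{a+1}P_a=P_{a+1}K_\pi.
\]
Hence $K_\pi^tR_a(\theta)=R_{a+t}(\theta)K_\pi^t$. Apply $K_\pi^t$ to the identities for $t=0$.
\end{proof}

The next lemma is a discrete relative of a theorem of Achour and Trim\`eche \cite{AT} on the wave equation for log-concave weights. Bakry and Huet \cite{BH} give an account of that theorem, covering symmetric and monotone densities. Miclo \cite{Mic} studies discrete versions for certain Metropolis kernels.

\begin{lemma}\label{Lconvex}
For all $x,y\in\Xc$, the number $\kappa_t(x,y)$ is a convex combination of the numbers $\kappa_t(0,z)$ and $\kappa_t(n,z)$, $z\in\Xc$, with coefficients that depend on $t$ only through its parity. If $\pi$ is nondecreasing or symmetric, the numbers $\kappa_t(0,z)$ suffice.
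\end{lemma}

\begin{proof}
By symmetry of $\kappa_t$ we need only consider pairs with $x\le y$. The first assertion is trivial if $x=0$ or $y=n$, so let $1\le x\le y\le n-1$. Put
\[
(i,j):=\begin{cases}(x,\,y-1)&\text{if $x+y+t$ is even},\\ (x-1,\,y)&\text{if $x+y+t$ is odd}.\end{cases}
\]
Then $\{j,j+1\}$ is the $(x-1+t)$-cell containing $y$, and $\{i,i+1\}$ is the $(y+t)$-cell containing $x$.

\emph{Case 1: $\theta_{x-1}\theta_j\le1$.} We also have $\theta_{x-1}\le\theta_j$. By \eqref{stoch} and \eqref{left}, $\kappa_t(x,y)$ is a convex combination of $\kappa_t(x-1,j)$ and $\kappa_t(x-1,j+1)$.

\emph{Case 2: $\theta_{x-1}\theta_j>1$.} Then $\theta_i\theta_y>1$ and $\theta_i\le\theta_y$, so $1/\theta_y\le\min\{\theta_i,1/\theta_i\}$. By \eqref{stoch} and \eqref{right}, $\kappa_t(x,y)=\kappa_t(y,x)$ is a convex combination of $\kappa_t(i,y+1)$ and $\kappa_t(i+1,y+1)$.

Repeat these substitutions. Each new pair has a strictly larger value of $y-x$, with two exceptions. The move $(x,y)\to(x-1,y-1)$ can occur, but only if $\theta_{x-1}\theta_{y-1}\le1$. The move $(x,y)\to(x+1,y+1)$ can occur, but only if $\theta_x\theta_y>1$. A cycle of moves would have to stay on one diagonal, and so would contain some move together with its reverse. The two conditions exclude this. Hence the procedure terminates at pairs with $x=0$ or $y=n$.

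If $\pi$ is symmetric, then $\kappa_t(n,z)=\kappa_t(0,n-z)$. If $\pi$ is nondecreasing, then all $\theta_i\le1$, so Case~1 always applies. It also applies to pairs $(x,n)$ with $x\ge1$: the relevant cell is then either $\{n-1,n\}$, where \eqref{stoch} holds, or the singleton $\{n\}$. So we may continue until $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tworst}\textup{(a)} and \textup{(b)}]
(a) By Lemma~\ref{Lconvex}, the maximum and the minimum of $\kappa_t$ are both attained with $x\in\{0,n\}$. This settles separation and $L^\infty$.

If $\theta\le1$, then $R_a(\theta)$ is a contraction of $L^2(\pi)$ that fixes constants. By Lemma~\ref{Lshift}, the norm $\|\kappa_t(x,\cdot)-1\|_2$ therefore does not increase when $x$ moves to a neighbor of equal or larger $\pi$-mass. Since $\pi$ is unimodal, this norm is largest at an endpoint. (Compare the Sonin--P\'olya theorem \cite[Section~7.31]{Sze}.)

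(b) By reflection we may assume that $\pi$ is nondecreasing or symmetric. Fix $x$ and a parity $a$. Lemma~\ref{Lconvex} provides a stochastic matrix $C$ such that
\[
K_\pi^sf_x=CK_\pi^sf_0\qquad\text{for every }s\equiv a.
\]
We claim that
\begin{equation}\label{preserve}
\ip{Cv}{1}=\ip v1\qquad\text{for every }v\in\Vc_a.
\end{equation}
The identity holds for constant $v$. It also holds for $v=K_\pi^sf_0$ with $s\equiv a$, since then both sides equal $1$.

For $0\le s\le n$, the function $K_\pi^sf_0$ lies in $\Vc_s$, is positive at $s$, and vanishes beyond $s$. So these $n+1$ functions form a basis. Expand $v\in\Vc_a$ in this basis as $v=v'+v''$, where $v'$ collects the terms with $s\equiv a$. Then $v''=v-v'$ lies in $\Vc_a\cap\Vc_{a+1}$, and so it is constant. This proves \eqref{preserve}.

For $t\equiv a$, put $u:=K_\pi^tf_0$. Then $\phi(u)\in\Vc_a$, so Jensen's inequality and \eqref{preserve} give
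\[
D_\phi\bigl(K_\pi^t(x,\cdot)\bigr)=\ip{\phi(Cu)}1\le\ip{C\phi(u)}1=\ip{\phi(u)}1=D_\phi\bigl(K_\pi^t(0,\cdot)\bigr).
\]
Thus $0$ is a worst initial state.
\end{proof}

\subsection{A counterexample for total variation}

Let $\lambda(K)$ be the norm of $K$ on the space $1^\perp$ of mean-zero functions in $L^2(\pi)$; this is the SLEM. That $K_\pi$ minimizes it is known \cite{BDSX,Jaf}. We need uniqueness, so we include a proof. It uses the sign-change argument familiar from the Forsythe--Straus theorem on optimal diagonal scaling \cite{FS}.

\begin{lemma}\label{Lslem}
Let $\pi$ be log-concave and $n\ge2$. If $K\in\Bc$ and $\lambda(K)\le\lambda(K_\pi)$, then $K=K_\pi$.
\end{lemma}

\begin{proof}
The map $\nabla$ is a bijection from $1^\perp$ to $\RR^n$, and by \eqref{grad} it conjugates $K_\pi$ to $A$. So $\lambda:=\lambda(K_\pi)$ is the Perron root of the irreducible matrix $A$, and it has a positive eigenvector $(g_i)$. The vector $((-1)^ig_i)$ is an eigenvector for $-\lambda$. Let $v_+,v_-\in1^\perp$ have these two vectors as gradients. By \eqref{dirichlet},
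\[
(1\mp\lambda)\ip{v_\pm}{v_\pm}=\sum_ic_ig_i^2,\qquad
\ip{v_\pm-Kv_\pm}{v_\pm}=\sum_iw_ig_i^2.
\]
Since $\lambda(K)\le\lambda$, the identities for $v_+$ give $\sum_i w_ig_i^2\ge\sum_i c_ig_i^2$, and those for $v_-$ give the reverse inequality. Hence $\ip{Kv_+}{v_+}=\lambda\ip{v_+}{v_+}$, which forces $Kv_+=\lambda v_+=K_\pi v_+$. Pairing with $\one_{[0,i]}$ in \eqref{dirichlet} gives $w_ig_i=c_ig_i$ for every edge $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tworst}\textup{(c)}]
By the spectral radius formula, the $t$th root of the worst-case total variation distance of $K$ at time $t$ tends to $\lambda(K)$. By Lemma~\ref{Lslem}, the only possible minimax kernel is therefore $K_\pi$. For the given $\pi$ we have
\[
K_\pi^2(1,\cdot)=\tfrac1{100}(16,48,21,15),
\]
whose total variation distance from $\pi$ is $243/1100$. On the other hand, $\Bc$ contains the kernel
\[
L=\frac15\begin{pmatrix}2&3&0&0\\2&0&3&0\\0&2&2&1\\0&0&3&2\end{pmatrix},
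\qquad\text{with}\qquad
L^2=\frac1{25}\begin{pmatrix}10&6&9&0\\4&12&6&3\\4&4&13&4\\0&6&12&7\end{pmatrix}.
\]
The four rows of $L^2$ are at distances $240/1100$, $228/1100$, $148/1100$ and $236/1100$ from $\pi$. So $K_\pi$ is not minimax.
\end{proof}

\begin{remark}
For log-concave $\pi$ not covered by Theorem~\ref{Tworst}(b), we do not know whether $K_\pi$ is always minimax for Kullback--Leibler divergence, or for $L^p$-distance with $p\notin\{1,2,\infty\}$.
\end{remark}

\end{document}
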